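# A universal bound on weight fluctuations in Ridge regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** The weights of a linear model can be interpreted only if they are reproducible from one dataset to another. Sharma *et al.* recently showed that Ridge regularization of strength $\alpha$ keeps the variance inflation factor below $1/(4\alpha)$, however severe the multicollinearity. This controls the fluctuations due to noise in the target, but leaves out those due to the sampling of the features. Here we bound the total. For Gaussian features and a linear target with homoscedastic noise, we prove that every Ridge weight fitted on $N$ data points has variance at most $\mathrm{Var}[Y]/(4N\alpha)$. The inequality holds for every sample size, number of features, correlation matrix and $\alpha>0$, and the constant $1/4$ is optimal. It extends, with a larger constant, to nonlinear and heteroscedastic targets with a finite fourth moment. A counterexample shows that light tails cannot replace the Gaussian assumption. Finally, we bound the part of the weight oscillations that is due to sampling.

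## I. Introduction

In the physical sciences, regression weights are often read as measures of the importance of each feature. Multicollinearity threatens this reading in two ways: the weights may change when the experiment is repeated, and they may alternate in sign across similar features. Sharma, Liu, Coslovich and Ozawa [1] traced both effects to the soft modes of the feature correlation matrix. For Ridge regression [2], they bounded the variance inflation factor (VIF) [3] by $1/(4\alpha)$, and found that a variety of datasets come close to this value.

This bound does not yet guarantee reproducible weights. The covariance of the weights has two terms, one from the noise at fixed features and one from the sampling of the features. The VIF describes only the first. As noted in Ref. [1], it therefore gives a lower bound on the fluctuations, while the second, *conditional-mean* term is less well understood. For ordinary least squares (OLS), this term vanishes when the linear model is correct. For Ridge regression it survives even without noise, because the shrinkage depends on the sample.

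The effect of random features has been studied from several directions [4,5]. Gaussian approximations to the law of the Ridge weights are available at a fixed number of features [6]. Finite-sample bounds [7,8] and dimension-free approximations [9,10] mainly address the prediction error, with conditions or remainders that depend on the spectrum.

Closest to our question is the work of El Karoui and Kösters [11] on quadratic forms in regularized inverse covariance matrices. For Gaussian features, their inequality bounds the conditional-mean term by a constant times $\lambda_{\max}^2\|\mathbf w_*\|^2/(N\alpha^2)$. Here $\lambda_{\max}$ is the largest population eigenvalue and $\mathbf w_*$ is the population OLS weight vector. Recent resolvent estimates also cover broad classes of distributions [12,13]. Those of Ref. [13] require bounded $\lambda_{\max}$, a number of features proportional to $N$, and $\alpha$ bounded away from zero. Under strong multicollinearity, however, both $\lambda_{\max}$ and $\|\mathbf w_*\|$ can be arbitrarily large.

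In this paper, we remove all dependence on the spectrum, the dimension and the size of the weights. For Gaussian features and a linear target with homoscedastic noise, we prove

$$
\mathrm{Cov}[\hat{\mathbf w}]\preceq\frac{\mathrm{Var}[Y]}{4N\alpha}\,\mathrm I. \tag{1}
$$

Thus the factor $1/(4\alpha)$ of Ref. [1] governs the whole covariance, with no loss in the constant. To our knowledge, Eq. (1) is new. Its derivation rests on exact finite-sample identities and involves no asymptotic expansion.

Section II sets up the model and its eigenmodes. In Sec. III, we derive Eq. (1), show that it is optimal, and examine its assumptions. Section IV applies it to weight oscillations, and Sec. V concludes. Three technical steps are given in the appendices.

## II. Ridge regression framework

### A. Notation

We consider $N\ge1$ independent copies $(\mathbf X_i,Y_i)$ of a centered feature vector in $\mathbb R^d$ and a centered target of finite variance. They form the $N\times d$ design matrix $\mathrm X$ and the vector $\mathbf Y$. We distinguish the sample matrix $\mathrm C=\mathrm X^T\mathrm X/N$ from its mean $\Sigma$. The notation $\mathrm A\preceq\mathrm B$ means that $\mathrm B-\mathrm A$ is positive semidefinite.

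Except in Sec. III I, the features are Gaussian, $\mathbf X_i\sim\mathcal N(0,\Sigma)$. The matrix $\Sigma$ is arbitrary and may be singular. Any normalization of the variables uses their population variances.

### B. Linear model

For a fixed $\alpha>0$, the Ridge weights are

$$
\hat{\mathbf w}=\frac1N(\mathrm C+\alpha\mathrm I)^{-1}\mathrm X^T\mathbf Y. \tag{2}
$$

We write $Y_i=\mathbf w_*^T\mathbf X_i+\epsilon_i$, where $\mathbf w_*$ minimizes the population mean squared error, so that $\mathbb E[\epsilon_i\mathbf X_i]=0$. The explained variance is $\sigma_*^2=\mathbf w_*^T\Sigma\mathbf w_*$.

Let $\mathrm P=\alpha(\mathrm C+\alpha\mathrm I)^{-1}$. For any fixed vector $\mathbf v$,

$$
\mathbf v^T\hat{\mathbf w}=\boldsymbol\ell^T\mathbf Y=\mathbf v^T(\mathrm I-\mathrm P)\mathbf w_*+\boldsymbol\ell^T\boldsymbol\epsilon,
\qquad
\boldsymbol\ell=\frac1N\mathrm X(\mathrm C+\alpha\mathrm I)^{-1}\mathbf v. \tag{3}
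$$

Since $\lambda/(\lambda+\alpha)^2\le1/(4\alpha)$ for $\lambda\ge0$, we have

$$
\|\boldsymbol\ell\|^2=\frac1N\mathbf v^T\mathrm C(\mathrm C+\alpha\mathrm I)^{-2}\mathbf v\le\frac{\|\mathbf v\|^2}{4N\alpha}. \tag{4}
$$

For a coordinate vector $\mathbf v$, this is the VIF bound of Ref. [1].

### C. Eigenmodes and self-energies

Let $\lambda^{(k)}$ and $\mathbf u^{(k)}$ be the eigenvalues and eigenvectors of $\Sigma$, and set $\mu_k=\lambda^{(k)}/(N\alpha)$. Then

$$
\mathbf z_k=\frac{\mathrm X\mathbf u^{(k)}}{\sqrt{N\alpha}}=\sqrt{\mu_k}\,\mathbf g_k,
$$

where the $\mathbf g_k$ are independent standard Gaussian vectors in $\mathbb R^N$. Let $\mathrm Z=[\mathbf z_1,\dots,\mathbf z_d]$. In the eigenbasis, $\mathrm P$ and its $N\times N$ companion $\mathrm G$ are

$$
\mathrm P=(\mathrm I+\mathrm Z^T\mathrm Z)^{-1},\qquad \mathrm G=(\mathrm I+\mathrm Z\mathrm Z^T)^{-1}. \tag{5}
$$

The singular value decomposition of $\mathrm Z$ gives

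$$
\mathrm Z^T\mathrm G\mathrm Z=\mathrm I-\mathrm P,\qquad
\mathrm Z^T\mathrm G^2\mathrm Z=\mathrm P-\mathrm P^2,\qquad
\operatorname{tr}\mathrm G=N-d+\operatorname{tr}\mathrm P. \tag{6}
$$

As $\mathrm P$ is bounded, its moments are continuous in the $\mu_k$. We may therefore assume $\mu_k>0$ in the derivations.

Write $p_k=\mathrm P_{kk}$, and let $\mathrm G_{-k}$ denote $\mathrm G$ with mode $k$ removed. The Schur complement and Sherman–Morrison formulas give

$$
p_k=\frac1{1+\mu_kQ_k},\qquad
Q_k=\mathbf g_k^T\mathrm G_{-k}\mathbf g_k,\qquad
\mathrm G=\mathrm G_{-k}-p_k\mathrm G_{-k}\mathbf z_k\mathbf z_k^T\mathrm G_{-k}. \tag{7}
$$

We define the *self-energy* $m_k$ of each mode, and a reference value $m_0$, by

$$
\bar p_k=\mathbb E[p_k]=\frac1{1+\mu_km_k},\qquad m_0=\mathbb E[\operatorname{tr}\mathrm G]. \tag{8}
$$

Random matrix theory approximates all the $m_k$ by one number, which renormalizes $\alpha$ [9–11,14]. We keep them distinct, because their differences measure the correlations between modes.

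## III. Total weight fluctuations

### A. Setting and main result

Until Sec. III G, we assume $\mathbb E[\epsilon_i|\mathbf X_i]=0$ and $\mathbb E[\epsilon_i^2|\mathbf X_i]\le\sigma^2$. The noise need not be Gaussian. Our main result is that, **for all $N$, $d$, $\Sigma$, $\mathbf w_*$ and $\alpha>0$,**

$$
\boxed{\ \mathrm{Cov}[\hat{\mathbf w}]\preceq\frac{\sigma^2+\sigma_*^2}{4N\alpha}\,\mathrm I\ } \tag{9}
$$

and

$$
\mathrm{Cov}[\hat{\mathbf w}]\preceq\frac{\sigma^2+2\sigma_*^2}{N\alpha^2}\,\Sigma. \tag{10}
$$

For homoscedastic noise of variance $\sigma^2$, we have $\sigma^2+\sigma_*^2=\mathrm{Var}[Y]$, and Eq. (9) becomes Eq. (1). The two bounds extend to the total covariance the $\alpha^{-1}$ and $\alpha^{-2}$ regimes found for the VIF in Ref. [1].

By Eq. (3) and the law of total variance,

$$
\mathrm{Var}[\mathbf v^T\hat{\mathbf w}]\le\sigma^2\,\mathbb E\|\boldsymbol\ell\|^2+\mathrm{Var}[\mathbf v^T\mathrm P\mathbf w_*]. \tag{11}
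$$

The first term is the VIF contribution. It is bounded by Eq. (4), which also gives $\mathbb E\|\boldsymbol\ell\|^2\le\mathbf v^T\Sigma\mathbf v/(N\alpha^2)$. It remains to show that, for all vectors $\mathbf v$ and $\mathbf w$ with components $v_k$ and $w_k$ in the eigenbasis,

$$
\mathrm{Var}[\mathbf v^T\mathrm P\mathbf w]\le\frac14\sum_kv_k^2\sum_j\mu_jw_j^2, \tag{12}
$$

$$
\mathrm{Var}[\mathbf v^T\mathrm P\mathbf w]\le2N\sum_k\mu_kv_k^2\sum_j\mu_jw_j^2. \tag{13}
$$

### B. Reduction of the conditional-mean term to pairs of modes

The symmetry $\mathbf g_k\to-\mathbf g_k$ reverses the off-diagonal entries in row and column $k$ of $\mathrm P$, and leaves the other entries unchanged. Hence the entries $\mathrm P_{kj}$ with $k<j$ have zero mean, and are uncorrelated with one another and with the diagonal. For $k\ne j$, define

$$
V_k=\mathrm{Var}[p_k],\qquad S_{kj}=\mathbb E[\mathrm P_{kj}^2],\qquad U_{kj}=S_{kj}+\mathrm{Cov}[p_k,p_j].
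$$

Expanding the variance gives

$$
\mathrm{Var}[\mathbf v^T\mathrm P\mathbf w]=\sum_kV_kv_k^2w_k^2+\sum_{k<j}\Big[S_{kj}(v_k^2w_j^2+v_j^2w_k^2)+2U_{kj}\,v_kw_jv_jw_k\Big]. \tag{14}
$$

Each bracket is a quadratic form in $(v_kw_j,\,v_jw_k)$. Equation (12) therefore follows term by term if

$$
V_k\le\frac{\mu_k}4,\qquad
\begin{bmatrix}S_{kj}&U_{kj}\\U_{kj}&S_{kj}\end{bmatrix}\preceq\frac14\begin{bmatrix}\mu_j&0\\0&\mu_k\end{bmatrix}. \tag{15}
$$

We now establish these conditions in the presence of any number of other modes.

### C. Rotating two modes

Label a given pair $1,2$, with $\kappa=\mu_2/\mu_1\le1$. Let $\mathrm H$ denote $\mathrm G$ with both modes removed, and define

$$
\mathrm M=[\mathbf g_1,\mathbf g_2]^T\mathrm H[\mathbf g_1,\mathbf g_2].
$$

The corresponding $2\times2$ block of $\mathrm P$ is $(\mathrm I+\Lambda^{1/2}\mathrm M\Lambda^{1/2})^{-1}$, where $\Lambda=\mathrm{diag}(\mu_1,\mu_2)$.

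The law of $\mathrm M$ is invariant under rotations of the plane. We can thus describe it by its eigenvalues $x,y\ge0$ and an independent uniform angle $\theta$:

$$
\mathrm M_{11}=x\cos^2\theta+y\sin^2\theta,\quad
\mathrm M_{22}=x\sin^2\theta+y\cos^2\theta,\quad
\mathrm M_{12}=(x-y)\sin\theta\cos\theta.
$$

Introduce $\varphi_k(x)=1/(1+\mu_kx)$, $\Delta_k=\varphi_k(y)-\varphi_k(x)$, and

$$
D_+=(1+\mu_1x)(1+\mu_2y),\qquad D_-=(1+\mu_1y)(1+\mu_2x),\qquad \rho=\sqrt{D_-/D_+}.
$$

The matrix $\mathrm I+\Lambda^{1/2}\mathrm M\Lambda^{1/2}$ has determinant $D_+\cos^2\theta+D_-\sin^2\theta$. Inverting it and setting $t=1/(1+\rho^2\tan^2\theta)$, we find

$$
p_1=t\varphi_1(x)+(1-t)\varphi_1(y),\quad
p_2=t\varphi_2(y)+(1-t)\varphi_2(x),\quad
\mathrm P_{12}^2=t(1-t)\Delta_1\Delta_2. \tag{16}
$$

Let $\langle\cdot\rangle$ denote the average over $\theta$. An elementary integral gives $\langle t\rangle=1/(1+\rho)$. Since $t(1-t)=-\frac\rho2\,\partial t/\partial\rho$, it follows that

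$$
\langle t(1-t)\rangle=\langle t^2\rangle-\langle t\rangle^2=\chi,\qquad \chi=\frac{\rho}{2(1+\rho)^2}\le\frac18. \tag{17}
$$

The angular covariance of $p_1$ and $p_2$ is thus $-\chi\Delta_1\Delta_2$, which exactly cancels $\langle\mathrm P_{12}^2\rangle$. Consequently,

$$
U_{12}=\mathrm{Cov}[\langle p_1\rangle,\langle p_2\rangle],\qquad
S_{12}=\mathbb E[\chi\Delta_1\Delta_2],\qquad
V_k=\mathrm{Var}[\langle p_k\rangle]+\mathbb E[\chi\Delta_k^2]. \tag{18}
$$

The Cauchy–Schwarz inequality then yields

$$
U_{12}+S_{12}\le\sqrt{V_1V_2}. \tag{19}
$$

In Appendix A, we also deduce from Eq. (18) that

$$
S_{12}\le\frac{\mu_2}{4\,\omega(\kappa)},\qquad \omega(\kappa)=\Big(1-\frac\kappa4\Big)(1+2\kappa). \tag{20}
$$

Moreover, both angular averages depend on a single variable, much as in the subordination property of free probability [15]. Indeed, by Eq. (16),

$$
\frac{1-\langle p_k\rangle}{\mu_k\langle p_k\rangle}=\frac{x+\tau_ky}{1+\tau_k},\qquad
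\tau_1=\rho\,\frac{\varphi_1(y)}{\varphi_1(x)},\qquad
\tau_2=\frac1\rho\,\frac{\varphi_2(y)}{\varphi_2(x)},
$$

and the definition of $\rho$ gives $\tau_1=\tau_2$. Hence $\langle p_k\rangle=\varphi_k(\zeta)$ for a common $\zeta\ge0$. Two decreasing functions of one random variable have a nonnegative covariance, so

$$
U_{12}\ge0. \tag{21}
$$

Next, we average the identity $(\mu_1-\mu_2)\varphi_1\varphi_2=\mu_1\varphi_1-\mu_2\varphi_2$ over $\zeta$. With Eq. (8), this gives

$$
(\mu_1-\mu_2)U_{12}=\mu_1\bar p_1(1-\bar p_2)-\mu_2\bar p_2(1-\bar p_1)=\mu_1\mu_2\,\bar p_1\bar p_2\,(m_2-m_1). \tag{22}
$$

Thus $\mu_2<\mu_1$ implies $m_2\ge m_1$.

To compare $m_k$ with $m_0$, add an auxiliary mode of strength $\mu\to0$. Its self-energy is $\mathbb E[Q/(1+\mu Q)]/\mathbb E[1/(1+\mu Q)]$, where $Q=\mathbf g^T\mathrm G\mathbf g$ and $\mathbf g$ is an independent standard Gaussian vector. This tends to $\mathbb E[Q]=m_0$, while the other self-energies tend to their original values. Therefore $m_k\le m_0$ for every $k$.

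### D. A sum rule

We now bound the self-energies from below. By Eq. (7), $\mathrm G\mathbf z_k=p_k\mathrm G_{-k}\mathbf z_k$. The divergence of this vector field with respect to $\mathbf z_k$ is

$$
p_k\operatorname{tr}\mathrm G_{-k}-2p_k^2\,\mathbf z_k^T\mathrm G_{-k}^2\mathbf z_k=p_k\operatorname{tr}\mathrm G-\mathbf z_k^T\mathrm G^2\mathbf z_k.
$$

The field and its derivatives are bounded, so Gaussian integration by parts [16] applies. With Eq. (6), it gives

$$
1-\bar p_k=\mathbb E[\mathbf z_k^T\mathrm G\mathbf z_k]=\mu_k\,\mathbb E\big[p_k\operatorname{tr}\mathrm G-p_k+(\mathrm P^2)_{kk}\big].
$$

The left-hand side equals $\mu_k\bar p_km_k$. On the right-hand side,

$$
\mathbb E[p_k\operatorname{tr}\mathrm G]=\bar p_km_0+V_k+\sum_{j\ne k}\mathrm{Cov}[p_k,p_j],\qquad
\mathbb E[(\mathrm P^2)_{kk}]=\bar p_k^2+V_k+\sum_{j\ne k}S_{kj}.
$$

We obtain the sum rule

$$
\bar p_k(m_0-m_k)+2V_k+\sum_{j\ne k}U_{kj}=\bar p_k(1-\bar p_k). \tag{23}
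$$

By the preceding subsection, every term on the left is nonnegative. Hence

$$
0\le m_0-m_k\le1-\bar p_k. \tag{24}
$$

In particular, $m_2-m_1\le1-\bar p_1$, and Eq. (22) gives

$$
(1-\kappa)\,U_{12}\le\mu_2\,\bar p_1(1-\bar p_1)\,\bar p_2. \tag{25}
$$

### E. Variance of a single mode

Fix a mode, drop its index, and set $\delta=\mathbb E[Q]-m$. Since $\mathrm G_{-k}^2\preceq\mathrm G_{-k}$, Eq. (7) implies

$$
\mathbb E[Q]-m_0=\mathbb E[\operatorname{tr}\mathrm G_{-k}-\operatorname{tr}\mathrm G]=\mathbb E[p\,\mathbf z^T\mathrm G_{-k}^2\mathbf z]\le1-\bar p.
$$

Together with Eq. (24), this shows that

$$
\delta\le2(1-\bar p). \tag{26}
$$

Equation (26) holds for every strength $\mu$ of the chosen mode, whereas the law of $Q>0$ does not depend on $\mu$. As $\mu\to\infty$, monotone convergence gives

$$
m=\frac{\mathbb E[\mu Q/(1+\mu Q)]}{\mathbb E[\mu/(1+\mu Q)]}\longrightarrow Q_{\rm h}=\frac1{\mathbb E[1/Q]},
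$$

where $Q_{\rm h}=0$ if $\mathbb E[1/Q]$ is infinite. It follows that

$$
\mathbb E\big[(Q-Q_{\rm h})^2/Q\big]=\mathbb E[Q]-Q_{\rm h}\le2. \tag{27}
$$

Return to the actual value of $\mu$, and let $\xi=p-\bar p$. Using $(1+\mu Q)p=1$ and $\mathbb E[Qp]=\bar pm$, we find

$$
\mathbb E[Q\xi]=-\bar p\,\delta,\qquad V+\mu\,\mathbb E[Q\xi^2]=\mu\bar p^2\delta.
$$

Since $\mathbb E[\xi]=0$, the Cauchy–Schwarz inequality and Eq. (27) give

$$
\bar p^2\delta^2=\big(\mathbb E[(Q-Q_{\rm h})\xi]\big)^2\le2\,\mathbb E[Q\xi^2].
$$

Hence $V\le\mu\bar p^2(\delta-\delta^2/2)$. Maximizing over the values of $\delta$ allowed by Eq. (26), we conclude that

$$
V_k\le2\mu_k\,\psi(\bar p_k),\qquad
\psi(p)=\begin{cases}p^2/4,&p\le1/2,\\ p^3(1-p),&p\ge1/2.\end{cases} \tag{28}
$$

### F. Combining the estimates

The maximum of $\psi$ is $27/256$. Thus $V_k\le27\mu_k/128<\mu_k/4$, which is the first condition in Eq. (15).

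For the second condition, set $a=4S_{12}/\mu_2\ge0$ and $b=4U_{12}/\sqrt{\mu_1\mu_2}\ge0$. Equations (19), (20), (25) and (28) give

$$
a\le\frac1{\omega(\kappa)},\qquad
b+\sqrt\kappa\,a\le8\sqrt{\psi(\bar p_1)\psi(\bar p_2)},\qquad
\frac{1-\kappa}{\sqrt\kappa}\,b\le4\bar p_1(1-\bar p_1)\bar p_2. \tag{29}
$$

The second inequality is effective for modes of similar strength, and the third for modes of very different strength. Appendix B shows by elementary algebra that the three together imply

$$
a\le1,\qquad b^2\le(1-a)(1-\kappa a). \tag{30}
$$

This is the matrix condition in Eq. (15). Equations (12) and (9) are proved.

Finally, $\psi(p)\le1-p$ and $1-\bar p_k\le\mu_k\mathbb E[Q_k]\le N\mu_k$, so $V_k\le2N\mu_k^2$. By Eqs. (19) and (21), each bracket in Eq. (14) is then at most $2N\mu_k\mu_j(v_k^2w_j^2+v_j^2w_k^2)$. This proves Eqs. (13) and (10).

### G. Optimality of the constants

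The conditional-mean term alone can approach the bound in Eq. (1), even for a single weight and normalized variables. To see this, split the design as $\mathrm X=[\mathbf x,\mathrm X_{\rm R}]$, where $\mathbf x$ is its first column. Block inversion gives

$$
\hat w^{(1)}=\frac{\mathbf x^T\mathrm K\mathbf Y}{N\alpha+\mathbf x^T\mathrm K\mathbf x},\qquad
\mathrm K=\Big(\mathrm I+\frac{\mathrm X_{\rm R}\mathrm X_{\rm R}^T}{N\alpha}\Big)^{-1}. \tag{31}
$$

Fix $0<\alpha\le1$ and $0<\eta<1$, and let $A,B,B'$ be independent standard Gaussian variables. Take the features

$$
X^{(1)}=\sqrt{1-\alpha}\,A+\sqrt\alpha\,B,\qquad X^{(2)}=\sqrt{1-\eta^2}\,A+\eta B',
$$

together with $n\ge1$ identical copies of $A$. Let $Y=B'$. The target is an exact linear function of the features, so the VIF contribution is zero.

As $n\to\infty$ and $\eta\to0$, the matrix $\mathrm K$ tends to the projector $\Pi$ orthogonal to the sampled vector $\mathbf A$. Therefore

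$$
\hat w^{(1)}\longrightarrow\frac{\mathbf B^T\Pi\mathbf B'}{\sqrt\alpha\,(N+\mathbf B^T\Pi\mathbf B)}.
$$

The variance also converges, because $|\hat w^{(1)}|^2\le\|\mathbf Y\|^2/(4N\alpha)$ by Eq. (4). We find

$$
4N\alpha\,\mathrm{Var}[\hat w^{(1)}]\longrightarrow\mathbb E\left[\frac{4NT}{(N+T)^2}\right],
$$

where $T$ is chi-squared with $N-1$ degrees of freedom. The right-hand side tends to one as $N\to\infty$, by bounded convergence. No constant smaller than $1/4$ is therefore possible in Eq. (1) or Eq. (12).

The factor $2$ in Eq. (10) is optimal as well. For one normalized feature and $Y=X^{(1)}$, we have $\alpha^2\mathrm{Var}[\hat w^{(1)}]\to\mathrm{Var}[\mathrm C]=2/N$ as $\alpha\to\infty$.

### H. Nonlinear targets

Physical targets are rarely exactly linear. We now drop both assumptions on the noise and require only $\mathbb E[\epsilon^4]<\infty$. Let $h(\mathbf x)$ be the odd part of the function $\mathbf x\mapsto\mathbb E[\epsilon|\mathbf X=\mathbf x]$, and let $\sigma_{\rm odd}^2=\mathbb E[h(\mathbf X)^2]$. In Appendix C, we derive from Eq. (12) that

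$$
\mathrm{Cov}[\hat{\mathbf w}]\preceq\frac{(\sigma_*+\sqrt3\,\sigma_{\rm odd})^2+\frac52\sqrt{\mathbb E[\epsilon^4]}}{4N\alpha}\,\mathrm I
\preceq\frac{\mathrm{Var}[Y]+\frac58\sqrt{\mathbb E[\epsilon^4]}}{N\alpha}\,\mathrm I. \tag{32}
$$

The scale $1/(N\alpha)$ thus requires no model for the dependence of the target on the features. Nonlinear residuals have been treated asymptotically, for instance in Ref. [17]. Equation (32) holds for every $N$, $d$, $\Sigma$ and $\alpha$, although we do not claim that its constants are optimal.

### I. Non-Gaussian features

The assumption on the features cannot be weakened to light tails. Our example is a scale mixture of Gaussians, a class known to alter random matrix predictions [11].

Let $N$ be even and $\alpha=N^{-1/2}$. For each data point, draw $1+N/2$ independent standard Gaussian features, and multiply them all by one random factor, equal to $0$ or $\sqrt2$ with probability $1/2$. Repeat every feature except the first $n$ times, and take $Y=X^{(1)}$. All variables have unit variance. Every nonzero linear combination of the features has Gaussian tails and kurtosis $6$.

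Let $L$ be the number of nonzero data points. As $n\to\infty$, the matrix $\mathrm K$ in Eq. (31) projects out the $N/2$ repeated features, and

$$
\hat w^{(1)}\longrightarrow\frac{2T}{\sqrt N+2T}.
$$

Given $L$, the variable $T$ is chi-squared with $\max(L-N/2,0)$ degrees of freedom. Now let $N\to\infty$. By the central limit theorem for $L$ and the law of large numbers for $T$, the ratio $2T/\sqrt N$ converges in law to $g_+=\max(g,0)$, with $g$ standard Gaussian.

Since $0\le\hat w^{(1)}\le1$, its variance tends to the positive constant $\mathrm{Var}[g_+/(1+g_+)]$. Equation (1) would give $1/(4\sqrt N)$. For these features, it therefore fails by a factor of order $\sqrt N$.

## IV. Sampling contribution to weight oscillations

We return to the setting of Sec. III A, with normalized features and $\sigma^2+\sigma_*^2=1$. An oscillation seen in one fit may belong to the mean weight pattern, or it may be a sampling accident. Our bounds limit the second possibility.

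### A. Similar features

Consider two features $f,f'$ with correlation $r$. Applying Eqs. (9) and (10) to the difference of their coordinate vectors gives

$$
\mathrm{Var}\big[\hat w^{(f)}-\hat w^{(f')}\big]\le\frac1N\min\left\{\frac1{2\alpha},\frac{4(1-r)}{\alpha^2}\right\}. \tag{33}
$$

The grouping effect of Zou and Hastie [18] bounds the squared difference itself by a quantity of order $(1-r)/\alpha^2$, with $r$ the sample correlation. Equation (33) gains a factor $1/N$ for its fluctuating part.

Let $\mathcal E[\mathbf w]=\sum_{f<d}(w^{(f)}-w^{(f+1)})^2$ be the numerator of the roughness measure of Ref. [1]. Summing Eq. (33) over neighboring features yields

$$
0\le\mathbb E\big[\mathcal E[\hat{\mathbf w}]\big]-\mathcal E\big[\mathbb E[\hat{\mathbf w}]\big]\le\frac1N\sum_{f=1}^{d-1}\min\left\{\frac1{2\alpha},\frac{4(1-\Sigma_{f,f+1})}{\alpha^2}\right\}. \tag{34}
$$

The signs are controlled too. If a weight has mean $\bar w\ne0$, Cantelli's inequality and Eq. (9) show that a fit returns the opposite sign with probability at most $1/(1+4N\alpha\bar w^2)$.

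### B. Roughness penalties

Oscillations are often suppressed by replacing $\alpha\mathrm I$ in Eq. (2) with a fixed positive definite matrix $\Omega$, for example one that includes a discrete Laplacian. Call the resulting weights $\hat{\mathbf w}_\Omega$. Then $\Omega^{1/2}\hat{\mathbf w}_\Omega$ is the Ridge estimator with $\alpha=1$ for the Gaussian features $\Omega^{-1/2}\mathbf X_i$. Since Eq. (9) allows any covariance matrix,

$$
\mathrm{Cov}[\hat{\mathbf w}_\Omega]\preceq\frac1{4N}\,\Omega^{-1}. \tag{35}
$$

The fluctuations of each pattern are thus bounded by the penalty alone, without knowledge of the feature correlations.

## V. Discussion and conclusions

We have bounded the conditional-mean contribution to the Ridge covariance, which the VIF analysis of Ref. [1] leaves uncontrolled. For Gaussian features and a linear target, the explained variance enters the bound with the same optimal factor $1/(4N\alpha)$ as the noise.

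This gives a rule that can be applied before any data are collected. For a normalized target, the condition $N\alpha\ge1/(4\varepsilon^2)$ ensures that every weight has standard deviation at most $\varepsilon$. At $\alpha=0.1$, the sample sizes $N=810$ and $N=600$ used in Ref. [1] correspond to $\varepsilon\simeq0.056$ and $0.065$. These figures refer to the Gaussian linear model; we have not tested them on the datasets of that work.

Some limitations remain. Equations (9) and (10) survive the subtraction of sample means, which amounts to replacing the design by $N-1$ independent Gaussian rows at the same value of $N\alpha$. They do not cover division by sample standard deviations, or a choice of $\alpha$ made on the same data. Section III I shows that an extension to non-Gaussian features needs more than tail conditions on their linear combinations.

Finally, the bounds concern reproducibility, which is only one of the two requirements for interpretation set out in Ref. [1]. The mean weight pattern still depends on $\alpha$, and its physical meaning must be judged separately.

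## Appendix A: Off-diagonal fluctuations

We derive Eq. (20). Since $\Delta_1\Delta_2=\mu_1\mu_2(x-y)^2/(D_+D_-)$, Eqs. (17) and (18) give

$$
S_{12}\le\frac{\mu_1\mu_2}8\,\mathbb E\left[\frac{(x-y)^2}{D_+D_-}\right].
$$

Set $c_0=1-\kappa/4$ and $c_1=1+2\kappa$, so that $\omega=c_0c_1$. We use the identity

$$
(1+u)(1+\kappa u)=c_0+c_1u+\kappa(u-\tfrac12)^2
$$

at $u=\mu_1x$ and $u=\mu_1y$. With the Cauchy–Schwarz inequality, it gives

$$
D_+D_-\ge(c_0+c_1\mu_1x)(c_1\mu_1y+c_0)\ge\omega\mu_1(\sqrt x+\sqrt y)^2.
$$

Thus $S_{12}\le\mu_2\,\mathbb E[(\sqrt x-\sqrt y)^2]/(8\omega)$, and it suffices to show that

$$
\mathbb E\big[(\sqrt x-\sqrt y)^2\big]=\mathbb E\big[\operatorname{tr}\mathrm M-2\sqrt{\det\mathrm M}\big]\le2. \tag{A1}
$$

Condition on $\mathrm H$, whose eigenvalues $\gamma_i$ lie in $[0,1]$. Then $\mathrm M$ has the law of $\sum_i\gamma_i\mathbf a_i\mathbf a_i^T$, with independent standard Gaussian vectors $\mathbf a_i\in\mathbb R^2$. Its trace and determinant are affine in each $\gamma_i$ separately. The conditional expectation in Eq. (A1) is therefore convex in each $\gamma_i$, and its maximum over $[0,1]^N$ is reached at a vertex.

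Suppose that $n$ of the $\gamma_i$ equal one and the others vanish. For $n=0$ the expectation is $0$, and for $n=1$ it is $2$. For $n\ge2$, $\det\mathrm M$ is distributed as the product of independent chi-squared variables with $n$ and $n-1$ degrees of freedom [19]. Hence

$$
\mathbb E\sqrt{\det\mathrm M}=2\,\frac{\Gamma((n+1)/2)}{\Gamma((n-1)/2)}=n-1,
$$

and the expectation equals $2n-2(n-1)=2$. This proves Eq. (A1).

## Appendix B: The pair inequality

We show that Eq. (29) implies Eq. (30). The function $\omega(\kappa)=1+\frac74\kappa-\frac12\kappa^2$ increases on $[0,1]$, so $a\le1$. All decimals below are exact values or rigorous bounds.

*Case $0.3\le\kappa\le1$.* Let $\nu=8\max\psi=27/32$, so that $0\le b\le\nu-\sqrt\kappa\,a$. After squaring, it suffices to check that

$$
a\big[(\sqrt\kappa-\nu)^2+1-\nu^2\big]\le1-\nu^2.
$$

Here $|\sqrt\kappa-\nu|<0.3$, $0.288<1-\nu^2<0.289$, and $a\le1/\omega(0.3)=1/1.48$. The left-hand side is less than $0.379/1.48<0.257$, as required.

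*Case $0<\kappa\le0.3$.* We bound

$$
J=(b+\sqrt\kappa\,a)^2+\frac{(1-\kappa)^2}\kappa\,b^2
$$

in two ways. Writing $p=\bar p_1$ and $q=\bar p_2$, Eq. (29) gives

$$
J\le64\,\psi(p)\psi(q)+16p^2(1-p)^2q^2.
$$

The right-hand side is nondecreasing in each variable on $[0,1/2]$, so we may take $p,q\ge1/2$. It then equals

$$
16p^2(1-p)\big[4pq^3(1-q)+(1-p)q^2\big].
$$

Since $4q^3(1-q)=\frac53q^2-\frac85q^4-\frac{12}5q^2(q-\frac56)^2$, the bracket is at most

$$
\Big(1+\frac{2p}3\Big)q^2-\frac{8p}5q^4\le\frac5{32p}\Big(1+\frac{2p}3\Big)^2.
$$

Now apply the arithmetic–geometric mean inequality to $7p$, $11(1-p)$, $3+2p$ and $3+2p$, whose sum is $17$. We obtain

$$
J\le\frac5{18}\,p(1-p)(3+2p)^2\le\frac5{18\cdot77}\Big(\frac{17}4\Big)^4<1.18. \tag{B1}
$$

Suppose, contrary to Eq. (30), that $b>R(a)$, where $R(a)=\sqrt{(1-a)(1-\kappa a)}$. On $[0,1)$,

$$
-R'(a)=\frac{(1-\kappa a)+\kappa(1-a)}{2R(a)}\ge\sqrt\kappa,
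$$

so both $R(a)$ and $R(a)+\sqrt\kappa\,a$ are nonincreasing. For $\kappa\le0.3$ we have $\omega\ge1+1.6\kappa$, and hence $a\le a_0=1/(1+1.6\kappa)$. Moreover, $R(a_0)=a_0\beta\sqrt\kappa$ with $\beta=\sqrt{1.6+0.96\kappa}$. Therefore

$$
J>a_0^2\big[\kappa(1+\beta)^2+(1-\kappa)^2\beta^2\big]=a_0^2\big[\kappa(1+2\beta)+(1-\kappa+\kappa^2)\beta^2\big].
$$

Squaring shows that $\beta\ge1.25+0.4\kappa$ in this range. The last bracket is thus at least

$$
1.6+2.86\kappa+1.44\kappa^2=1.18\,(1+1.6\kappa)^2+\big(0.42-0.916\kappa-1.5808\kappa^2\big).
$$

The final parenthesis decreases with $\kappa$ and equals $0.002928>0$ at $\kappa=0.3$. Hence $J>1.18$, which contradicts Eq. (B1). This proves Eq. (30).

## Appendix C: Fluctuations for a nonlinear target

We derive Eq. (32). Take $\|\mathbf v\|=1$ and write $\epsilon_i=h(\mathbf X_i)+\epsilon_i'$, so that $\mathbb E[\epsilon_i'|\mathbf X_i]$ is an even function of $\mathbf X_i$. Equation (3) becomes $\mathbf v^T\hat{\mathbf w}=F_0+F_1+F_2$, with

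$$
F_0=\mathbf v^T(\mathrm I-\mathrm P)\mathbf w_*,\qquad F_1=\sum_i\ell_ih(\mathbf X_i),\qquad F_2=\sum_i\ell_i\epsilon_i'.
$$

### 1. Sign symmetry

Reversing one row $\mathbf X_i$ preserves the law of $\mathrm X$ and reverses $\ell_i$. It leaves unchanged $F_0$, $F_1$, the other components of $\boldsymbol\ell$, and all the conditional means $\mathbb E[\epsilon_j'|\mathbf X_j]$. The terms of $F_2$ therefore have zero mean, and are uncorrelated with one another and with $F_0+F_1$. Likewise, $\mathbb E[\ell_1^2h(\mathbf X_1)\epsilon_1']=0$. Thus

$$
\mathrm{Var}[\mathbf v^T\hat{\mathbf w}]=\mathrm{Var}[F_0+F_1]+N\,\mathbb E[\ell_1^2\epsilon_1'^2],\qquad
\mathbb E[\ell_1^2\epsilon_1^2]=\mathbb E[\ell_1^2h(\mathbf X_1)^2]+\mathbb E[\ell_1^2\epsilon_1'^2]. \tag{C1}
$$

### 2. Rotating the data points

To evaluate $\mathrm{Var}[F_0+F_1]$, replace $\mathrm X$ by $\mathrm O\mathrm X$, where $\mathrm O$ is an independent uniform orthogonal matrix with rows $\mathbf o_i$. This preserves the law of the design and the value of $F_0$. It turns $F_1$ into

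$$
\sum_i\Psi(\mathbf o_i),\qquad \Psi(\mathbf o)=(\mathbf o^T\boldsymbol\ell)\,h(\mathrm X^T\mathbf o).
$$

For $N\ge2$, consider the operator that averages a function over the unit vectors orthogonal to a given one. By the Funk–Hecke formula [20], it annihilates spherical harmonics of odd degree and multiplies those of even degree $n\ge2$ by

$$
(-1)^{n/2}\,\frac{1\cdot3\cdots(n-1)}{(N-1)(N+1)\cdots(N+n-3)}.
$$

These eigenvalues are at most $3/(N^2-1)$. At fixed $\mathrm X$, we thus have $\mathrm{Cov}[\Psi(\mathbf o_1),\Psi(\mathbf o_2)]\le3\,\mathrm{Var}[\Psi(\mathbf o_1)]/(N^2-1)$. Summing over pairs and averaging over $\mathrm X$ gives

$$
\mathbb E\Big[\mathrm{Var}\Big[\sum_i\Psi(\mathbf o_i)\,\Big|\,\mathrm X\Big]\Big]\le\frac{N+4}{N+1}\,N\,\mathbb E[\ell_1^2h(\mathbf X_1)^2]. \tag{C2}
$$

For $N=1$ the left-hand side vanishes, because $\Psi$ is even.

### 3. Conditional mean

The mean of $\sum_i\Psi(\mathbf o_i)$ at fixed $\mathrm X$ is $\boldsymbol\ell^T\mathbf q$, where $\mathbf q=N\,\mathbb E_{\mathbf o}[\mathbf o\,h(\mathrm X^T\mathbf o)]$.

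The function $h$ is odd and orthogonal to linear functions, so its Hermite expansion contains only the degrees $n=3,5,\dots$. Let $h_n^2$ be the squared norm of its component of degree $n$. For fixed unit vectors with overlap $c=\mathbf o^T\mathbf o'$, Mehler's formula [21] states that

$$
\mathbb E[h(\mathrm X^T\mathbf o)\,h(\mathrm X^T\mathbf o')]=\sum_nh_n^2c^n.
$$

For independent uniform $\mathbf o$ and $\mathbf o'$, we have $\mathbb E[c^4]=3/[N(N+2)]$. Hence

$$
\mathbb E\|\mathbf q\|^2=N^2\sum_{n=3,5,\dots}h_n^2\,\mathbb E[c^{n+1}]\le3\sigma_{\rm odd}^2.
$$

Equations (4) and (12), with the triangle inequality for standard deviations, now give

$$
\mathrm{Var}[F_0+\boldsymbol\ell^T\mathbf q]\le\frac{(\sigma_*+\sqrt3\,\sigma_{\rm odd})^2}{4N\alpha}. \tag{C3}
$$

### 4. Total variance

Combining Eqs. (C1)–(C3) through the law of total variance, we obtain

$$
\mathrm{Var}[\mathbf v^T\hat{\mathbf w}]\le\frac{(\sigma_*+\sqrt3\,\sigma_{\rm odd})^2}{4N\alpha}+\frac{N+4}{N+1}\,N\,\mathbb E[\ell_1^2\epsilon_1^2].
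$$

The law of $\boldsymbol\ell$ is rotation invariant, so $\mathbb E[\ell_1^4]=3\,\mathbb E\|\boldsymbol\ell\|^4/[N(N+2)]$. By the Cauchy–Schwarz inequality and Eq. (4), the last term is at most

$$
\frac{N+4}{N+1}\sqrt{\frac{3N}{N+2}}\;\frac{\sqrt{\mathbb E[\epsilon^4]}}{4N\alpha}.
$$

The prefactor is at most $5/2$, because for every integer $N\ge1$

$$
25(N+1)^2(N+2)-12N(N+4)^2=(N-1)(13N^2+17N-50)\ge0.
$$

This proves the first inequality in Eq. (32). The second follows from $(\sigma_*+\sqrt3\,\sigma_{\rm odd})^2\le4(\sigma_*^2+\sigma_{\rm odd}^2)\le4\,\mathrm{Var}[Y]$.
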